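# Must time-domain Nyström and collocation methods suffer from late-time instability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transient scattering by an obstacle can be computed by time-stepping an integral equation on its boundary. Such a method suffers from late-time instability if a pulse of finite duration can excite an exponentially growing numerical solution.

For Galerkin methods with exactly computed matrices, stability follows from an energy identity. Nyström and collocation methods are simpler to implement, but they lose this identity and are often unstable. To our knowledge, none has been proved stable on a general curved surface when the meshwidth $h$ and time step $\tau$ tend to zero in a fixed ratio.

We prove such a result for the combined-field equation for sound-soft scattering in three dimensions, discretised by convolution quadrature in time and by a Nyström or collocation method on an unstructured mesh. If $h\le c\tau$, the method is stable in $L^2$, with no loss of derivatives, and converges. If the spatial order is high enough relative to the time-stepping method, there is no late-time instability for *any* smooth obstacle. For nontrapping obstacles no condition on the order is needed, and the numerical solution decays exponentially at a rate independent of $h$ and $\tau$. An example shows that the "inverse CFL condition" $h\le c\tau$ cannot be weakened, apart from the value of $c$.

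## 1 Introduction

Time-domain boundary integral equations are most easily discretised by imposing them at finitely many points and replacing integrals by sums. The resulting schemes have been known for decades to be prone to blow-up. We show that a large class of them, including schemes of every order, is stable for all time on every smooth obstacle, provided the time step is not too *small*; see Theorems 2.1–2.3.

We first describe the equation (§1.1), the stability questions (§1.2), earlier work (§§1.3–1.4), and the methods (§§1.5–1.6). The results are stated in §2, explained in §3, and proved in §§4–8. Appendix A constructs spatial discretisations of arbitrary order.

### 1.1 The scattering problem and its integral equation

Let $\Omega^-\subset\mathbb R^3$ be bounded and open, with $C^\infty$ boundary $\Gamma$, outward normal $\nu$, and connected exterior $\Omega^+$. We call $\Omega^-$ *nontrapping* if, for each ball, the generalised billiard rays in $\Omega^+$ that start in the ball leave it within a uniformly bounded time [MSj].

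We seek $u$ with $\partial_t^2u=\Delta u$ in $\Omega^+$, $u=g$ on $\Gamma$, and $u=0$ for $t\le0$. Fix $a,b>0$. Following Epstein, Greengard and Hagstrom [EGH], write $u$ as the retarded double-layer potential of a density $\mu$ plus the retarded single-layer potential of $a\partial_t\mu+b\mu$. With $r=|x-y|$ and $\vartheta=(x-y)\cdot\nu(y)$, the boundary condition becomes

$$
\tfrac12\mu(x,t)+\int_\Gamma\big[k_0(x,y)\mu(y,t-r)+k_1(x,y)\partial_t\mu(y,t-r)\big]\,dS(y)=g(x,t), \tag{1.1}
$$

$$
k_0=\frac{\vartheta}{4\pi r^3}+\frac b{4\pi r},\qquad k_1=\frac{\vartheta}{4\pi r^2}+\frac a{4\pi r}.
$$

The Laplace transform of (1.1) is $A(s)\hat\mu=\hat g$, where $A(s)=\frac12I+K(s)$ and $K(s)$ has kernel

$$
K(s;x,y)=(\partial_{\nu(y)}+\eta)\Phi_s(x-y)=e^{-sr}(k_0+sk_1),\qquad \Phi_s(x)=\frac{e^{-s|x|}}{4\pi|x|},\quad \eta=as+b .
$$

Throughout, $\|\cdot\|$ is the norm of $L^2(\Gamma)$ or $L^2(\Gamma)^m$, or the corresponding operator norm, and

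$$
\kappa=1+|s|,\qquad \rho(s)=\|A(s)^{-1}\|,\qquad \|u\|_{H^l_\kappa}^2=\sum_{j\le l}\kappa^{-2j}\|\nabla_\Gamma^ju\|^2 .
$$

Since $K(s)$ is compact, $\rho\ge2$. Constants never depend on $s$, $h$, $\tau$, or the final time $T$.

### 1.2 What is late-time instability?

A marching scheme for (1.1), with $t_n=n\tau$, has the form

$$
\sum_{j=0}^nW_{n-j}\mu_j=g_n,\qquad n\ge0. \tag{1.2}
$$

It *suffers from late-time instability* if some data with finitely many nonzero $g_n$ produce an exponentially growing solution. Write $\|(\mu_n)\|_T^2=\tau\sum_{t_n\le T}\|\mu_n\|^2$. There are two basic questions.

- **Q1.** Does $\|(\mu_n)\|_T\le C(T)\|(g_n)\|_T$ hold as $h,\tau\to0$ with $h/\tau$ fixed?
- **Q2.** In the same regime, is the scheme free of late-time instability?

The ratio is fixed because waves oscillate on the same scale in space and in time.

### 1.3 Stability is well understood for Galerkin methods

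First-kind retarded equations are coercive [BH], and Galerkin discretisation preserves coercivity. This yields a convergence theory for space-time Galerkin methods, and for Galerkin methods combined with convolution quadrature [Lu, Sa]. The perturbation analyses [HKS, BS] allow errors in the Galerkin matrices on bounded time intervals, but require these errors to be bounded by powers of $\tau$.

### 1.4 Stability has remained open for Nyström and collocation methods

Instabilities of collocation schemes, and empirical remedies for them, have a long history; see, e.g., [RS]. The recent paper [SOG] reports that there is still no reliable remedy. The closest results that we know are the following.

- Davies and Duncan [DD] prove stability and convergence of a collocation scheme by Fourier analysis, for a uniform grid on an infinite plane.
- Barnett, Greengard and Hagstrom [BGH] discretise (1.1) by a high-order Nyström method, with splines in time. They discover experimentally that stability requires an *inverse CFL condition* $\tau\gtrsim h$. Their stability study is numerical.
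- Nyström methods are combined with convolution quadrature in the computations of [DLS, PTW]. For a volume integral equation, Lechleiter and Monk [LM] analyse convolution quadrature with trigonometric collocation, assuming that the spatial resolution grows like $\tau^{-13}$.
- For real frequencies, Galkowski, Rachh and Spence [GRS] give a frequency-explicit analysis of collocation and of a trigonometric Nyström method, both in two dimensions.

### 1.5 The discretisation in space

**Assumption 1.1.** There are constants $C_0$ and $C_1\ge4$ with the following property. For each $h$ we are given nodes $x_j\in\Gamma$, functions $\phi_j$, and complex measures $\alpha_j,\beta_j$, with $\phi_j,\alpha_j,\beta_j$ supported in $B_j=\{y\in\Gamma:|y-x_j|\le h\}$, such that:

**(S1)** Each ball of radius $h$ contains at most $C_0$ nodes. Also $\sum_j\phi_j=1$, $|\phi_j|\le C_0$, and $h^2\sum_j|v_j|^2\le C_0\|\sum_jv_j\phi_j\|^2$ for all $(v_j)$.

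**(S2)** $\alpha_j(\Gamma)=1$, $\ |\alpha_j|(\Gamma)\le C_0$, $\ |\beta_j(\Gamma)-\int\phi_j\,dS|\le C_0h^3$, and $|\beta_j|(\Gamma)\le C_0h^2$.

**(S3)** On $V_h=\operatorname{span}\{\phi_j\}$ the discrete operator is $A_h(s)=\frac12I+K_h(s)$, where $K_h(s)\phi_j=\sum_iK_{ij}(s)\phi_i$ and the $K_{ij}$ are entire. If $|x_i-x_j|\ge C_1h$, then

$$
K_{ij}(s)=\iint K(s;x,y)\,d\alpha_i(x)\,d\beta_j(y).
$$

The other entries satisfy $|K_{ij}(s)|\le C_0h\kappa$ whenever $h\kappa\le1$.

The near-field entries therefore need only have the right size. For continuous $u$ we set $Ru=\sum_i(\int u\,d\alpha_i)\phi_i$.

**Definition 1.2.** The discretisation has *order* $p$ if there are $l\ge2$ and $C$ such that, for $\operatorname{Re}s\ge-1$, $h\kappa\le1$ and $u\in H^l(\Gamma)$,

$$
\|u-Ru\|+\kappa^{-1}\|K_h(s)Ru-RK(s)u\|\le C(h\kappa)^p\|u\|_{H^l_\kappa}. \tag{1.3}
$$

**Examples.** Divide $\Gamma$ into panels of diameter at most $h$. Each panel is the image of a reference triangle under a map $F$, with $h^{-1}F$ uniformly bi-Lipschitz and $|\partial^\gamma F|\le C_\gamma h^{|\gamma|}$ for $|\gamma|\ge1$. Let $\phi_j$ be the Lagrange basis of the discontinuous mapped polynomials of degree $d$, for fixed nodes interior to the reference triangle. Let $\alpha_j$ be the unit point mass at $x_j$, and let $w_j=\int\phi_j\,dS$. The following methods satisfy Assumption 1.1.

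1. *The punctured rule.* Here $d=0$, $\beta_j=w_j\alpha_j$, $K_{ij}=w_jK(s;x_i,x_j)$ for $i\ne j$, and $K_{ii}=0$. With barycentric nodes it has order $1$.
2. *Locally corrected Nyström methods.* Again $\beta_j=w_j\alpha_j$, and the near-field entries are modified, for example to $\int K(s;x_i,y)\phi_j(y)\,dS(y)$ as in [COS, BGH]. Appendix A gives corrections that achieve any prescribed order.
3. *Collocation.* Here $d\beta_j=\phi_j\,dS$ and $K_h=RK$. The order is $d+1$.

The claims about orders are proved in Appendix A.

### 1.6 The discretisation in time

**Assumption 1.3.** The function $\delta(\zeta)$ is an $m\times m$ matrix polynomial, and there are $c_0>0$, integers $p_0,q\ge1$, and $\theta_1,\dots,\theta_m\in[0,1]$ such that:

**(T1)** For $|\zeta|\le1$, each eigenvalue $z$ of $\delta(\zeta)$ satisfies $\operatorname{Re}z\ge c_0|z|^{p_0+1}$. The eigenvalue $0$ occurs only at $\zeta=1$, where it is algebraically simple.

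**(T2)** With $\mathbf e(z)=(e^{\theta_1z},\dots,e^{\theta_mz})^T$, we have $\delta(e^{-z})\mathbf e(z)=z\mathbf e(z)+O(z^{q+1})$ as $z\to0$.

Lubich's *convolution quadrature* [Lu] is the scheme (1.2), for $\mu_n\in\mathbb C^m\otimes V_h$, with weights

$$
W(\zeta)=\sum_{n\ge0}W_n\zeta^n:=A_h\big(\delta(\zeta)/\tau\big).
$$

**Examples.** Put $w=1-\zeta$, so that $\operatorname{Re}w\ge|w|^2/2$ for $|\zeta|\le1$. Backward Euler has $\delta=w$ and $(p_0,q)=(1,1)$. BDF2 has $\delta=w+w^2/2$. Then $\operatorname{Re}\delta\ge(\operatorname{Re}w)^2\ge|w|^4/4$, so $(p_0,q)=(3,2)$.

The $m$-stage Radau IIA method, with Butcher matrix $\mathsf A$, has $\delta=\mathsf A^{-1}(I-\zeta\mathbf 1e_m^T)$ and $(p_0,q)=(2m-1,m)$. Here (T2) is the stage-order condition. The eigenvalues of $\delta(\zeta)$ solve $\mathsf r(z)=1/\zeta$, where $\mathsf r$ is the stability function. Thus (T1) follows from A-stability, $\mathsf r'(0)=1$, and the identity $1-|\mathsf r(iy)|^2=c\,y^{2m}|\det(I-iy\mathsf A)|^{-2}$ with $c>0$; see [HW, §§IV.3–IV.5].

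## 2 The main results: stability for all time under an inverse CFL condition

Assumptions 1.1 and 1.3 hold from now on.

**Theorem 2.1 (Stability).** In each of the following cases there are $c,C>0$ such that, if

$$
h\le c\tau\quad\text{and}\quad\tau\le c, \tag{2.1}
$$

then $W_0$ is invertible and the stated bound holds for all data and all $T>0$.

(i) For every obstacle, $\ \|(\mu_n)\|_T\le Ce^T\|(g_n)\|_T$.

(ii) For every obstacle, if the spatial discretisation has order $p\ge p_0$, then

$$
\|(\mu_n)\|_T\le C\min\{1+T,\ \tau^{-p_0}\}\,\|(g_n)\|_T .
$$

(iii) If $\Omega^-$ is nontrapping, there is $\gamma_0>0$, depending only on $\Gamma,a,b$, such that

$$
\|(e^{\gamma t_n}\mu_n)\|_T\le C\|(e^{\gamma t_n}g_n)\|_T\qquad\text{for }0\le\gamma\le\gamma_0 .
$$

Part (i) answers Q1. Parts (ii) and (iii) answer Q2: in both cases, data of finite duration give $\mu_n\to0$.

**Theorem 2.2 (Convergence).** Let the spatial discretisation have order $p$, let $g\in C_c^\infty(\Gamma\times(0,\infty))$, and take $g_n=(Rg(\cdot,t_n+\theta_j\tau))_{j=1}^m$. Under (2.1), for all $n\ge0$,

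$$
\big\|\mu_n-(\mu(\cdot,t_n+\theta_j\tau))_{j=1}^m\big\|\le C_g\,\Theta(t_n)\,(h^p+\tau^q).
$$

Here $\Theta(t)$ equals $e^t$, $(1+t)^2$ and $e^{-\gamma_0t}$ in cases (i), (ii) and (iii), respectively. In cases (i) and (iii), if no order is assumed, the bound holds with $h\log(1/h)$ in place of $h^p$.

For example, combine $m$-stage Radau IIA with the Nyström method of order $2m-1$. At a fixed ratio $h/\tau\le c$, this method converges with order at least $m$ and has no late-time instability, however strongly the obstacle traps rays.

**Theorem 2.3 (The inverse CFL condition cannot be removed).** Let $\Gamma$ be as in §1.1. Use the punctured rule with one node in each panel, placed so that $r_0:=|x_1-x_2|\in[h/C_0,h]$ and all other distances between nodes are at least $2r_0$. There is $C$ such that, if $C\tau\le h\le1/C$, then either $W_0$ is singular or some data with $g_n=0$ for $n\ge1$ give

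$$
\limsup_{n\to\infty}t_n^{-1}\log\|\mu_n\|\ge1/h .
$$

Such nodes are obtained by moving two neighbouring barycentres towards the midpoint of the common edge. The method still satisfies Assumption 1.1. It is therefore stable for small $h/\tau$ and unstable for large $h/\tau$.

The proofs also give a three-dimensional time-harmonic result.

**Corollary 2.4 (No pollution effect).** Let $\Omega^-$ be nontrapping, and allow $b\ge0$. There are $c,C>0$ such that, for $k\ge1$, $hk\le c$, $f\in L^2(\Gamma)$ and $f_h\in V_h$,

$$
\|A_h(-ik)^{-1}f_h-A(-ik)^{-1}f\|\le C\Big(hk\log\frac1{hk}\,\|f_h\|+\|f-f_h\|\Big).
$$

**Remark 2.5 (Scope).** We do not compute $c$. The results concern convolution quadrature. They do not cover marching by local interpolation in time, such as the spline scheme of [BGH].

## 3 Discussion of the ideas behind the proof of Theorem 2.1

There are three ingredients.

1. For every obstacle, $\rho(s)\le C(1+1/\operatorname{Re}s)$ when $\operatorname{Re}s>0$. For nontrapping obstacles, $\rho$ is bounded in a half-plane $\operatorname{Re}s\ge-\gamma_*$ (§4).
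2. If $h\kappa$ is small, then $A_h=(I+G_1)A(I+G_2)+G_3$ with $G_1,G_2,G_3$ small, uniformly in $s$ (§§5–6).
3. The time discretisation samples only frequencies with $|s|\lesssim1/\tau$ and $\operatorname{Re}s\gtrsim\tau^{p_0}|s|^{p_0+1}$ (§7).

**Point 1.** We use Rellich identities and the link between $A^{-1}$ and an interior impedance problem. Chandler-Wilde and Monk [CM] and Baskin, Spence and Wunsch [BSW] argue in this way for real frequencies.

**Point 2.** The norm of $K(s)$ grows with $|s|$ near the imaginary axis. A small relative error in $K$ therefore need not be a small perturbation of $A$.

The way round this comes from the proof by Galkowski and Spence [GS] that the Helmholtz Galerkin boundary element method is free of pollution for nontrapping obstacles. They split $K$ at a frequency proportional to the wavenumber. The high-frequency part is bounded. The low-frequency part is large but smooth, and its size drops out because $KA^{-1}=I-\frac12A^{-1}$.

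Their argument uses an orthogonal projection. Point evaluation is unbounded on $L^2$, and a Nyström method perturbs $K$ on both sides. The factorisation in Point 2 is a two-sided version of their idea that handles both difficulties. We construct the splitting by cutting off the fundamental solution in Fourier space, as in [MSa].

**Point 3.** The bound $|s|\lesssim1/\tau$ turns "$h\kappa$ is small" into (2.1). The inverse CFL condition is thus the time-domain form of a fixed number of points per wavelength.

The lower bound on $\operatorname{Re}s$ deals with trapping, since numerical damping keeps the sampled frequencies away from the resonances. When $p\ge p_0$, the spatial error is too small to bridge the gap. This balance recalls Kreiss's theory of dissipative difference schemes [Kr]. Conditions that weigh $\rho$ against a power of $hk$ appear for real frequencies in [GRS].

## 4 Bounds on $A(s)^{-1}$ for complex $s$

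We use three known results.

**(F1)** $A(s)$ is invertible for $\operatorname{Re}s\ge0$ [EGH, Theorem 1].

**(F2)** If $k\ge1$, $\Delta u+k^2u=F$ in $\Omega^-$, and $\partial_\nu u-iaku=G$ on $\Gamma$, then [BSW, Theorem 1.8]

$$
\|\nabla u\|_{L^2(\Omega^-)}+k\|u\|_{L^2(\Omega^-)}\le C(\|F\|_{L^2(\Omega^-)}+\|G\|).
$$

**(F3)** Let $\Omega^-$ be nontrapping, let $\mathcal R(s)=(s^2-\Delta)^{-1}$ be the Dirichlet resolvent in $\Omega^+$, and let $\psi\in C_c^\infty(\mathbb R^3)$. Then $\psi\mathcal R(s)\psi$ continues holomorphically to $|\operatorname{Re}s|\le1$, $|\operatorname{Im}s|\ge C$. There its norm is $O(|s|^{-1})$ on $L^2$ and $O(1)$ from $L^2$ to $H^1$. See [Va, MSj] and [DZ, Theorem 4.43].

**Lemma 4.1.** (a) We have $\rho(s)\le C$ if $\operatorname{Re}s\ge0$ and $|s|\le1$, and $\rho(s)\le C(1+1/\operatorname{Re}s)$ if $\operatorname{Re}s>0$.

(b) If $\Omega^-$ is nontrapping, there is $\gamma_*\in(0,1]$ such that $\rho(s)\le C$ for $\operatorname{Re}s\ge-\gamma_*$.

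*Proof.* By (F1) and continuity, $\rho$ is bounded near every compact subset of $\{\operatorname{Re}s\ge0\}$. We may therefore assume that $|s|$ is large. Write $\sigma=\operatorname{Re}s$.

For $\varphi\in C^\infty(\Gamma)$, let $u=\int_\Gamma\Phi_s(\cdot-y)\varphi(y)\,dS(y)$. With $A^T$ the transpose of $A$, the jump relations give

$$
f:=A^T\varphi=\partial_\nu^-u+\eta u,\qquad\varphi=\partial_\nu^-u-\partial_\nu^+u .
$$

Since $A^T$ is Fredholm of index zero, it suffices to bound $\|\partial_\nu^\pm u\|$ in terms of $\|f\|$.

Let $Z$ be a smooth real vector field, equal to $\nu$ on $\Gamma$ and supported in a ball $B\supset\overline{\Omega^-}$. Let $E^\pm=\int_{\Omega^\pm\cap B}(|\nabla u|^2+|s|^2|u|^2)$. Multiplying Green's identity in $\Omega^-$ by $\bar s$ and taking real parts gives

$$
\sigma E^-+(a|s|^2+b\sigma)\|u\|^2\le|s|\,\|f\|\,\|u\|. \tag{4.1}
$$

Since $s^2+|s|^2=2\sigma s$, the divergence of

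$$
2\operatorname{Re}\big((Z\cdot\nabla\bar u)\nabla u\big)-(|\nabla u|^2-|s|^2|u|^2)Z
$$

is $4\sigma\operatorname{Re}(su\,Z\cdot\nabla\bar u)+O(|\nabla u|^2+|s|^2|u|^2)$. Hence

$$
\Big|\|\partial_\nu^\pm u\|^2-\|\nabla_\Gamma u\|^2+|s|^2\|u\|^2\Big|\le C(1+|\sigma|)E^\pm. \tag{4.2}
$$

For $\sigma>0$, Green's identity in $\Omega^+$ and then (4.2) give

$$
\sigma\int_{\Omega^+}(|\nabla u|^2+|s|^2|u|^2)\le|s|\|u\|\|\partial_\nu^+u\|,\qquad
\|\partial_\nu^+u\|\le\|\nabla_\Gamma u\|+C(1+\sigma^{-1})|s|\|u\|. \tag{4.3}
$$

These two bounds hold for every smooth decaying solution of $\Delta u=s^2u$ in $\Omega^+$.

(a) By (4.1), $|s|\|u\|\le C\|f\|$ and $\sigma E^-\le C\|f\|^2$. Thus $\|\partial_\nu^-u\|\le C\|f\|$, and (4.2) gives $\|\nabla_\Gamma u\|^2\le C(1+\sigma^{-1})\|f\|^2$. Now apply (4.3).

(b) By (a) and complex conjugation, we may take $s=\sigma-ik$ with $|\sigma|\le\gamma_*$ and $k$ large. Apply (F2) with $F=(\sigma^2-2i\sigma k)u$ and $G=f-(a\sigma+b)u$. The trace inequality $\|u\|^2\le CE^-/k$ gives

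$$
E^-\le C\|f\|^2+C(\gamma_*^2+k^{-1})E^- .
$$

So $E^-\le C\|f\|^2$ when $\gamma_*$ is small. Then (4.1) and (4.2) give

$$
|s|\|u\|+\|\partial_\nu^-u\|+\|\nabla_\Gamma u\|\le C\|f\| .
$$

Let $w$ be the decaying solution of $\Delta w=(1-ik)^2w$ in $\Omega^+$ with $w=u$ on $\Gamma$. By (4.3), $\int_{\Omega^+}(|\nabla w|^2+k^2|w|^2)\le C\|f\|^2$. For $\psi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on $B$,

$$
u=\psi w-\mathcal R(s)(s^2-\Delta)(\psi w)\quad\text{in }\Omega^+\cap B .
$$

This identity holds for $\operatorname{Re}s>0$ by uniqueness. It extends by analytic continuation in $s$, with $\varphi$ and the parameter $1-ik$ held fixed. Since $\|(s^2-\Delta)(\psi w)\|_{L^2(\Omega^+)}\le C\|f\|$, (F3) gives $E^+\le C\|f\|^2$. Finally, (4.2) gives $\|\partial_\nu^+u\|\le C\|f\|$. ∎

## 5 The high- and low-frequency parts of $K(s)$

Fix $l$ as in Definition 1.2, or $l=3$ if no order is assumed. We identify operators with their kernels. Schur's test is used with the fact that the area of $\Gamma\cap B(x,t)$ is comparable to $t^2$ for $x\in\Gamma$ and $t\le\operatorname{diam}\Gamma$.

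**Lemma 5.1.** For $\operatorname{Re}s\ge-1$ we can write $K(s)=H+L$ so that the following hold.

(a) $H$ has norm at most $\frac14$ on $L^2$ and on $H^l_\kappa$.

(b) If $|x-x'|+|y-y'|\le t\le r/2$, then

$$
|H(x,y)|\le\frac{C\kappa}{r(1+\kappa r)^2},\qquad|H(x,y)-H(x',y')|\le\frac{C\kappa t}{r^2(1+\kappa r)^2}.
$$

(c) $L$ is smooth and $|L(x,y)|\le C\kappa^2$.

(d) There is an operator $Q$, with $|\nabla_x^jQ(x,y)|\le C_j\kappa^{2+j}(1+\kappa r)^{-3}$ for all $j$, such that $L-QL$, $L-LQ^T$ and $L-QLQ^T$ are bounded in $C^{l}(\Gamma\times\Gamma)$, uniformly in $s$.

*Proof.* Let $\psi\in C_c^\infty(\mathbb R^3)$ be radial and equal to $1$ for $|x|\le1+\operatorname{diam}\Gamma$. Let $\chi\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. With $\lambda=\Lambda\kappa$, where $\Lambda\ge1$ is to be chosen, set

$$
\Phi^\flat=\chi(|D|/\lambda)(\psi\Phi_s),\qquad\Phi^\sharp=\psi\Phi_s-\Phi^\flat .
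$$

Define $L$ and $H$ by applying $\partial_{\nu(y)}+\eta$ to $\Phi^\flat(x-y)$ and $\Phi^\sharp(x-y)$, respectively.

The distribution $(s^2-\Delta)(\psi\Phi_s)$ is the Dirac mass plus a function $f$, supported in $|x|\ge1+\operatorname{diam}\Gamma$, with $\|f\|_{L^1}\le C\kappa$. Hence

$$
\Phi^\sharp=\Psi+\Psi*f,\qquad\widehat\Psi(\xi)=\frac{1-\chi(|\xi|/\lambda)}{|\xi|^2+s^2}.
$$

Since $|s|\le\lambda$, the functions $\lambda^2\widehat\Psi(\lambda\xi)$ form a bounded set of symbols of order $-2$. The standard kernel bounds [St, Chapter VI, §4] give

$$
|\partial^\gamma\Psi(x)|\le C_\gamma|x|^{-1-|\gamma|}(1+\lambda|x|)^{-3}.
$$

In particular, all derivatives of $\Psi*f$ are $O(\lambda^{-2})$ for $|x|\le\operatorname{diam}\Gamma$. Writing the radial function $\Phi^\sharp(x)$ as $U(|x|^2)$, we obtain

$$
H(x,y)=\eta U(r^2)-2\vartheta U'(r^2),\qquad|U^{(j)}(r^2)|\le C_jr^{-1-2j}(1+\lambda r)^{-2}, \tag{5.1}
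$$

with constants independent of $\Lambda$. The functions $r^2$ and $\vartheta$ are smooth on $\Gamma\times\Gamma$ and vanish to second order on the diagonal. They are therefore $O(r^2)$, and change by $O(tr)$ under the displacement in (b). This proves (b).

For a smooth tangent vector field $X$, differentiating along its flow gives

$$
XH=HX+H_X,\qquad H_X(x,y)=(X_x+X_y+\operatorname{div}X(y))H(x,y).
$$

The field $X_x+X_y$ is tangent to the diagonal, so it preserves second-order vanishing there. By (5.1), $H$ and all its iterated commutators with such fields have kernels bounded by $C\kappa r^{-1}(1+\lambda r)^{-2}$. Schur's test bounds their $L^2$ norms by $C\kappa/\lambda=C/\Lambda$. Fixing $\Lambda$ large gives (a).

Since $|\psi\Phi_s|\le C/|x|$, we have $|\partial^\gamma\Phi^\flat|\le C_\gamma\lambda^{1+|\gamma|}$, which gives (c). Moreover,

$$
L(x,y)=\int_{|\xi|\le3\lambda}\big(\eta-i\xi\cdot\nu(y)\big)e^{i(x-y)\cdot\xi}F(\xi)\,d\xi,\qquad|F|\le C. \tag{5.2}
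$$

Take a finite partition of unity $\psi_n$ on $\Gamma$ and cut-offs $\tilde\psi_n$, supported in charts, with $\tilde\psi_n\psi_n=\psi_n$. Define

$$
Qv=\sum_n\tilde\psi_n\,\chi\big(|D|/(\Lambda'\lambda)\big)(\psi_nv),
$$

where the multipliers act in local coordinates. Choose the constant $\Lambda'$ so that the coordinate gradient of $x\cdot\xi$ is at most $\Lambda'\lambda$ when $|\xi|\le3\lambda$. The kernel bounds on $Q$ are immediate.

The operator $I-Q$ involves only frequencies of size at least $2\Lambda'\lambda$. For fixed $v\in C^\infty(\Gamma)$, integration by parts therefore gives

$$
\|(I-Q)(ve^{ix\cdot\xi})\|_{C^l}\le C_N\kappa^{-N}\qquad\text{for all }N\text{ and }|\xi|\le3\lambda .
$$

Applying this in the $x$ and $y$ variables of (5.2) proves (d). ∎

**Lemma 5.2 (Regularity).** Let $\operatorname{Re}s\ge-1$. Suppose that $u\in L^2$ and $A(s)u=f+L\mathfrak m$, with $f\in H^l$ and $\mathfrak m$ a finite measure. Then

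$$
\|u\|_{H^l_\kappa}\le C\big(\|u\|+\|f\|_{H^l_\kappa}+|\mathfrak m|(\Gamma)\big).
$$

*Proof.* Let $w=L(\mathfrak m-u)=(\frac12+H)u-f$. The second expression gives $\|w\|\le\|u\|+\|f\|$. The first gives $w=Qw+(L-QL)(\mathfrak m-u)$. By Lemma 5.1(d) and Schur's test,

$$
\|w\|_{H^l_\kappa}\le C\big(\|w\|+\|u\|+|\mathfrak m|(\Gamma)\big).
$$

Finally, $u=(\frac12+H)^{-1}(f+w)$, and Lemma 5.1(a) applies. ∎

## 6 The spatial discretisation as a multiplicative perturbation

In this section $\operatorname{Re}s\ge-1$, $h\kappa$ is smaller than a fixed small constant, and

$$
\varepsilon=h\kappa\Big(1+\log\frac1{h\kappa}\Big).
$$

For $v=\sum v_j\phi_j\in V_h$, let $Jv=\sum v_j\beta_j$, and identify $v$ with the measure $v\,dS$. Define

$$
H_h=K_h-RLJ,\qquad G_1=(R-I)Q,\qquad G_2=Q^T(J-I).
$$

We regard $G_1$ as an operator on $L^2$. The other operators with domain $V_h$ are measured in the $V_h\to L^2$ norm.

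**Proposition 6.1 (Factorisation).** On $V_h$ we have

$$
A_h=(I+G_1)A(I+G_2)+G_3,\qquad\|G_1\|+\|G_2\|+\|G_3\|+\|H_h-H\|\le C\varepsilon .
$$

*Proof.* Let $v^*=\sum_j|v_j|1_{B_j}$. By (S1), $\|v^*\|\le C\|v\|$.

*Step 1: $G_1$ and $G_2$.* For $u\in C^1(\Gamma)$, (S1) and (S2) give

$$
|(Ru-u)(x)|\le Ch\sup_{|y-x|\le Ch}|\nabla_\Gamma u(y)|,\qquad
\Big|\int u\,(d\beta_j-\phi_jdS)\Big|\le Ch^3\sup_{|y-x_j|\le Ch}(|u|+|\nabla_\Gamma u|). \tag{6.1}
$$

Apply these bounds to $Q$ in its first variable. They show that $|G_1u|$ and $|G_2v|$ are bounded by the integral operator with kernel $Ch\kappa^3(1+\kappa r)^{-3}$, applied to $|u|$ and $v^*$ respectively. Hence $\|G_1\|+\|G_2\|\le Ch\kappa$.

*Step 2: the low-frequency part.* Expanding both products,

$$
\begin{aligned}
RLJ-(I+G_1)L(I+G_2)={}&(R-I)(L-QL)+(L-LQ^T)(J-I)\\
&+(R-I)(L-QLQ^T)(J-I).
\end{aligned} \tag{6.2}
$$

By Lemma 5.1(d) and (6.1), each term on the right has norm $O(h)$.

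*Step 3: the high-frequency part.* Let $H_{ij}$ be the entries of $H_h$, and let $r_{ij}=|x_i-x_j|$. We claim that, for $x\in B_i$,

$$
\Big|H_{ij}-\int H(x,y)\phi_j(y)\,dS(y)\Big|\le\frac{Ch^3\kappa}{(h+r_{ij})^2(1+\kappa r_{ij})^2}. \tag{6.3}
$$

If $r_{ij}<C_1h$, both terms on the left are $O(h\kappa)$, by (S3) and Lemma 5.1(b),(c). Otherwise $H_{ij}=\iint H\,d\alpha_i\,d\beta_j$. By (S2) and Lemma 5.1(b) with $t=2h$, both terms then equal $H(x_i,x_j)\int\phi_j\,dS$ up to an error of the stated size.

Since $\sum_i\phi_i=1$, (6.3) implies

$$
|(H_hv-Hv)(x)|\le Ch\kappa\int_\Gamma\frac{v^*(y)\,dS(y)}{(h+r)^2(1+\kappa r)^2}.
$$

Schur's test gives $\|H_h-H\|\le C\varepsilon$.

*Step 4.* Steps 2 and 3 show that $A_h=\frac12+H+(I+G_1)L(I+G_2)+O(\varepsilon)$. Since $\|\frac12+H\|\le1$, replacing $\frac12+H$ by $(I+G_1)(\frac12+H)(I+G_2)$ costs only $O(h\kappa)$. ∎

**Corollary 6.2.** There is $c>0$ such that, if $\rho\varepsilon\le c$, then $A_h$ is invertible and

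$$
\|A_h^{-1}\|\le4\rho,\qquad\|A_h^{-1}-A^{-1}\|_{V_h\to L^2}\le C\rho^2\varepsilon .
$$

*Proof.* Extend $G_2$ and $G_3$ by zero on $V_h^\perp$. The operator $B=(I+G_1)A(I+G_2)$ is invertible on $L^2$, with $\|B^{-1}\|\le2\rho$ and $\|B^{-1}-A^{-1}\|\le C\rho\varepsilon$. A Neumann series gives $\|(B+G_3)^{-1}\|\le4\rho$ and $\|(B+G_3)^{-1}-B^{-1}\|\le C\rho^2\varepsilon$. The restriction of $B+G_3$ to $V_h$ is $A_h$. So $A_h$ is injective, hence bijective, and its inverse is the restriction of $(B+G_3)^{-1}$. ∎

*Proof of Corollary 2.4.* Sections 5 and 6 use only that $|\eta|\le C\kappa$, so they allow $b=0$. For nontrapping obstacles, $\rho(-ik)\le C$ for $k\ge1$ [BSW, Theorem 1.13]. Apply Corollary 6.2. ∎

Discretisations of higher order tolerate larger $\rho$.

**Proposition 6.3.** Let the discretisation have order $p$. There is $c>0$ such that, if $h\kappa\le c$ and $\rho\kappa(h\kappa)^p\le c$, then $\|A_h^{-1}\|\le C\rho$.

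*Proof.* For small $c$, Proposition 6.1 gives $\|H_h\|\le\frac38$. Given $f\in V_h$, define

$$
v=(\tfrac12+H_h)^{-1}f,\qquad u=-A^{-1}LJv,\qquad Pf=v+Ru .
$$

Then $\|v\|\le8\|f\|$. As in (6.2), $LJv=L(I+G_2)v+O(h\|v\|)$. The identity

$$
A^{-1}L=I-A^{-1}(\tfrac12+H)
$$

therefore gives $\|u\|\le C\rho\|f\|$. Since $|Jv|(\Gamma)\le C\|v\|$, Lemma 5.2 improves this to $\|u\|_{H^l_\kappa}\le C\rho\|f\|$. By (1.3), $\|P\|\le C\rho$. Finally,

$$
A_hPf=f+RLJv+A_hRu=f+(K_hR-RK)u .
$$

By (1.3) again, $\|A_hP-I\|\le C\rho\kappa(h\kappa)^p\le\frac12$. Since $V_h$ is finite-dimensional, $A_h^{-1}=P(A_hP)^{-1}$. ∎

## 7 Proofs of Theorems 2.1 and 2.2

We first separate the principal eigenvalue of $\delta$ from the others, as is customary for Runge–Kutta convolution quadrature [BLM].

**Lemma 7.1.** There are $z_0\in(0,1)$ and $x_0,c_1,M>0$ with the following properties.

(a) For $|z|<z_0$, the matrix $\delta(e^{-z})$ has a simple eigenvalue $\omega(z)$ with spectral projection $\Pi$. Both are bounded and holomorphic, $|\omega(z)|\le2|z|\le M$, and

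$$
\omega(z)=z+O(z^{q+1}),\qquad(I-\Pi)\mathbf e(z)=O(z^{q+1}),\qquad\operatorname{Re}\omega(z)\ge\min\{\tfrac12\operatorname{Re}z,\,2\operatorname{Re}z\}.
$$

(b) Let $\mathcal D=\{w:\operatorname{Re}w\ge c_1,\ |w|\le M\}$ and $|\zeta|\le e^{x_0}$. If $\zeta$ is not of the form in (a), set $\Pi=0$ and omit $\omega$. For $F$ holomorphic near $\mathcal D\cup\{\omega\}$,

$$
F(\delta(\zeta))=\Pi\otimes F(\omega)+\frac1{2\pi i}\oint_{\partial\mathcal D}(w-\delta(\zeta))^{-1}(I-\Pi)\otimes F(w)\,dw. \tag{7.1}
$$

The resolvent here is taken on the range of $I-\Pi$, and is uniformly bounded on $\partial\mathcal D$.

*Proof.* Perturbation of the simple eigenvalue $0$ of $\delta(1)$ gives $\omega$ and $\Pi$. At $z=0$, (T2) gives $\Pi\mathbf e=\mathbf e$. Applying $\Pi$ and $I-\Pi$ to (T2) then gives the two expansions, since $\delta-z$ is boundedly invertible on the range of $I-\Pi$. For small $z_0$ we have $\frac12\le\operatorname{Re}\omega'\le2$, and $\operatorname{Re}\omega(iy)\ge0$ by (T1). Integrating horizontally proves the last inequality in (a).

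By (T1) and compactness, the eigenvalues of $\delta(\zeta)$ on the range of $I-\Pi$ have real parts bounded below by a positive constant for $|\zeta|\le1$. This persists for $|\zeta|\le e^{x_0}$ if $x_0$ is small. Choose $c_1$ and $M$ so that these eigenvalues satisfy $\operatorname{Re}w\ge2c_1$ and $|w|\le M-1$. Then (b) follows from the Cauchy integral formula and Cramer's rule. ∎

In the three cases of Theorem 2.1, we use the following weights $\sigma$ and bounds $\varrho$:

- (i) $\sigma=1$ and $\varrho=1$;
- (ii) $\sigma\in[0,1]$ and $\varrho=(\sigma+\tau^{p_0})^{-1}$;
- (iii) $\sigma\in[-\gamma_0,0]$, where $\gamma_0=\gamma_*/2$, and $\varrho=1$.

**Lemma 7.2.** Let (2.1) hold with $c$ small enough, independently of $\sigma$. Suppose that either $s\in\tau^{-1}\mathcal D$, or $s=\omega(z)/\tau$ with $|z|<z_0$ and $\operatorname{Re}z\ge\sigma\tau$. Then

$$
\rho(s)+\|A_h(s)^{-1}\|\le C\varrho .
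$$

*Proof.* We have $h\kappa\le h+Mh/\tau\le(1+M)c$, so $\varepsilon$ is as small as we wish. Whenever $\rho(s)\le C$, the claim therefore follows from Corollary 6.2.

If $s\in\tau^{-1}\mathcal D$, then $\operatorname{Re}s\ge c_1/\tau\ge1$. If $s=\omega(z)/\tau$, then $\operatorname{Re}s\ge\frac12$ in case (i) and $\operatorname{Re}s\ge-\gamma_*$ in case (iii). In all these situations Lemma 4.1 gives $\rho(s)\le C$.

It remains to treat $s=\omega(z)/\tau$ in case (ii). By Lemma 7.1(a) and (T1),

$$
\operatorname{Re}s\ge\max\{\sigma/2,\ c_0\tau^{p_0}|s|^{p_0+1}\}.
$$

If $|s|\le1$ or $\operatorname{Re}s\ge1$, then again $\rho(s)\le C$. Otherwise Lemma 4.1(a) gives

$$
\rho(s)\le\frac C{\sigma+\tau^{p_0}\kappa^{p_0+1}}\le C\varrho,\qquad\text{and so}\qquad
\rho\kappa(h\kappa)^p\le\rho\kappa(h\kappa)^{p_0}\le C\Big(\frac h\tau\Big)^{p_0}.
$$

Proposition 6.3 now applies. ∎

*Proof of Theorem 2.1.* Apply (7.1) to $F(w)=A_h(w/\tau)^{-1}$. Lemma 7.2 shows that $W(\zeta)$ is invertible and

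$$
\|W(\zeta)^{-1}\|\le C\varrho\qquad\text{for }|\zeta|\le e^{-\sigma\tau}. \tag{7.2}
$$

In particular, $W_0$ is invertible. By causality we may set $g_n=0$ for $t_n>T$. Since $\sum\mu_n\zeta^n=W(\zeta)^{-1}\sum g_n\zeta^n$, Parseval's identity on $|\zeta|=e^{-\sigma\tau}$ gives

$$
\|(e^{-\sigma t_n}\mu_n)\|_T\le C\varrho\,\|(e^{-\sigma t_n}g_n)\|_T .
$$

This proves (i) and (iii). For (ii), take first $\sigma=1/(1+T)$ and then $\sigma=0$. ∎

*Proof of Theorem 2.2.* Fix $n$, and take $\sigma=1$, $1/(1+t_n)$ and $-\gamma_0$ in the three cases. In case (ii), enlarge $\varrho$ to $1+t_n$. Then $\rho(s)\le C\varrho$ for $\operatorname{Re}s\ge\sigma$.

The transform $\hat g$ is entire, and $\|\hat g(s)\|_{H^l}$ decays faster than any power of $\kappa$ in $\operatorname{Re}s\ge-1$. So $g$ and $\mu$ are inverse Laplace transforms along $\operatorname{Re}s=\sigma$. By (7.2), the Taylor series of $W(\zeta)^{-1}$ converges absolutely on $|\zeta|=e^{-\sigma\tau}$. Convolving its coefficients with $(g_n)$ shows that the error at step $n$ is

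$$
\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}e^{st_n}Y(s)\,ds,\qquad
Y(s)=W(e^{-s\tau})^{-1}\big(\mathbf e(s\tau)\otimes R\hat g\big)-\mathbf e(s\tau)\otimes A(s)^{-1}\hat g,
$$

where $\hat g=\hat g(s)$. It therefore suffices to prove

$$
\|Y(s)\|\le C\varrho^2(h^p+\tau^q)\kappa^{p+q+2}\|\hat g\|_{H^l}. \tag{7.3}
$$

If $|s\tau|\ge z_0$, this follows from (7.2), since $1\le C(\kappa\tau)^q$.

Otherwise let $s_1=\omega(s\tau)/\tau$. Then $\operatorname{Re}s_1\ge-1$, $|s_1|\le2|s|$, and $|s_1-s|\le C\kappa^{q+1}\tau^q$. By Lemmas 7.1 and 7.2,

$$
Y(s)=\mathbf e(s\tau)\otimes\big(A_h(s_1)^{-1}R\hat g-A(s)^{-1}\hat g\big)+O\big(\varrho|s\tau|^{q+1}\|\hat g\|_{H^l}\big).
$$

Let $u=A(s_1)^{-1}\hat g$. Schur's test gives $\|\partial_sA\|\le C\kappa$ for $\operatorname{Re}s\ge-1$, so

$$
\|u-A(s)^{-1}\hat g\|\le C\varrho^2\kappa^{q+2}\tau^q\|\hat g\| .
$$

With all operators evaluated at $s_1$,

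$$
A_h^{-1}R\hat g-u=A_h^{-1}(RK-K_hR)u+(Ru-u). \tag{7.4}
$$

By (1.3) and Lemma 5.2, this has norm at most $C\varrho^2\kappa(h\kappa)^p\|\hat g\|_{H^l}$. This proves (7.3).

If no order is assumed, then in cases (i) and (iii) Corollary 6.2 and (6.1) bound the left-hand side of (7.4) by $C\kappa h\log(1/h)\|\hat g\|_{C^1}$. ∎

**Remark 7.3 (Finite memory suffices).** If $c$ is small, (S3) gives $\|W(\zeta)\|\le e^{C/\tau}$ for $|\zeta|=2$. Hence $\|W_n\|\le2^{-n}e^{C/\tau}$. For a large fixed $T_0$, discarding all $W_n$ with $t_n>T_0$ changes $W(\zeta)$ by $O(e^{-1/\tau})$ on $|\zeta|\le3/2$. This preserves (7.2) and (7.3), so both theorems also hold for the truncated scheme.

## 8 Proof of Theorem 2.3

We first find a zero of $\det A_h$ in the right half-plane. Put $s=z/r_0$ with $\operatorname{Re}z\ge1$. Let $\lambda_j=aw_j/(2\pi r_0^2)$ and $\lambda=\sqrt{\lambda_1\lambda_2}$; these numbers lie between two positive constants. The formulas for $k_0$ and $k_1$ give

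$$
2K_{12}=(\lambda_2+O(h))ze^{-z},\qquad2K_{21}=(\lambda_1+O(h))ze^{-z}.
$$

Every other nonzero entry is bounded by $C|z|\exp(-|x_i-x_j|\operatorname{Re}z/r_0)$. By the separation of the nodes, the row and column sums of these other entries are $O(|z|e^{-2\operatorname{Re}z})$.

Take $y\in\frac\pi2+2\pi\mathbb N$ large, and set $z=\log(\lambda y)+iy+w$ with $|w|\le1$. Then $\lambda ze^{-z}=e^{-w}(1+O(y^{-1}\log y))$. In the Euclidean matrix norm,

$$
2A_h(s)=I+e^{-w}X+O(h+y^{-1}\log y),
$$

where $X_{12}=\lambda_2/\lambda$, $X_{21}=\lambda_1/\lambda$, and all other entries of $X$ vanish.

The determinant of $I+e^{-w}X$ is $1-e^{-2w}$, which vanishes at $w=0$. The inverse of $I+e^{-w}X$ is uniformly bounded on $|w|=1$. Fix $y$ large and let $h$ be small. If the remainder is multiplied by a parameter in $[0,1]$, the matrix stays invertible on $|w|=1$. The argument principle then gives $s_*$ with

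$$
\det A_h(s_*)=0,\qquad\operatorname{Re}s_*\ge2/h,\qquad|s_*|\le C/h .
$$

Since $\omega'(0)=1$, for small $\tau/h$ there is $z_*=\tau s_*+O(\tau^2/h^2)$ with $\omega(z_*)=\tau s_*$ and $\operatorname{Re}z_*\ge\tau/h$. The matrix $W(e^{-z_*})$ annihilates the tensor product of the corresponding eigenvector of $\delta(e^{-z_*})$ with a null vector of $A_h(s_*)$.

If $W_0$ is invertible, the Taylor series of $W(\zeta)^{-1}$ therefore has radius of convergence at most $e^{-\tau/h}$. The same holds for one of its columns, and that column is the required solution. ∎

## Appendix A Collocation and Nyström methods of arbitrary order

We use the panels of §1.5 and verify (1.3) with $l=p+3$. Let

$$
\mathcal M(x)=\max_{j\le p+1}\ \sup_{|y-x|\le3/\kappa}\kappa^{-j}|\nabla_\Gamma^ju(y)| .
$$

Sobolev embedding at scale $1/\kappa$, followed by integration in $x$, gives $\|\mathcal M\|\le C\|u\|_{H^l_\kappa}$. For degree $d\ge p-1$, the interpolation error on a panel $\mathsf P$ satisfies

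$$
\sup_{\mathsf P}h^j|\nabla_\Gamma^j(u-Ru)|\le C(h\kappa)^p\inf_{\mathsf P}\mathcal M,\qquad j\le p. \tag{A.1}
$$

By Schur's test, it therefore suffices to show that, for $x$ in the panel containing $x_i$,

$$
|(K_hRu-Ku)(x_i)|\le C(h\kappa)^p\Big(\mathcal M(x)+\kappa\int_\Gamma\frac{\mathcal M(y)\,dS(y)}{h+|x-y|}\Big). \tag{A.2}
$$

### A.1 Collocation

The left-hand side of (A.2) is $|K(Ru-u)(x_i)|$. The bound follows by summing over panels, using (A.1) and $|K(s;x,y)|\le C\kappa/r$.

### A.2 Nyström methods

Take $d=p$, or take $p=1$ and $d=0$ with barycentric nodes. In either case, the weights $w_j$ integrate $f$ over $\mathsf P$ with error at most $Ch^{p+1}|\mathsf P|\,\|f\|_{C^{p+1}(\mathsf P)}$. Fix $i$, write $r=|y-x_i|$, and let

$$
\mathcal E_i[f]=\int_\Gamma f\,dS-\sum_{j\ne i}w_jf(x_j).
$$

For $1\le n\le p$,

$$
|\nabla_\Gamma^jf|\le r^{n-2-j}\ \text{ for all }j\le p+1\quad\Longrightarrow\quad|\mathcal E_i[f]|\le Ch^n. \tag{A.3}
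$$

Indeed, the panels within distance $h$ of $x_i$ contribute $O(h^n)$ to both the integral and the sum. The errors on the other panels total at most $Ch^{p+1}\int_h^\infty r^{n-p-2}\,dr$.

We correct the leading errors, in the spirit of corrected trapezoidal rules [KR, WM]. Let $\xi(y)\in\mathbb R^2$ be the orthogonal projection of $y-x_i$ onto the tangent plane at $x_i$. This is a coordinate near $x_i$. Set

$$
\mathcal T_iv=\sum_{n+|\gamma|\le p-2}\frac{(-sr)^n}{n!}\,\frac{\partial_\xi^\gamma v(x_i)}{\gamma!}\,\xi^\gamma,\qquad\mathsf k=(k_0+sk_1)(x_i,\cdot),
$$

and define

$$
(K_hv)(x_i)=\sum_{j\ne i}w_jK(s;x_i,x_j)v_j+\mathcal E_i[\mathsf k\,\mathcal T_iv].
$$

The correction involves only the nodes in the panel of $x_i$. It is a polynomial in $s$, whose coefficients are computed once from the geometry. For $p=1$ it vanishes.

By (A.3), for $h\kappa\le1$,

$$
|\mathcal E_i[\mathsf k\,\mathcal T_iv]|\le Ch\kappa\max_{|\gamma|\le p-2}h^{|\gamma|}|\partial_\xi^\gamma v(x_i)| .
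$$

Taking $v=\phi_j$ verifies (S3). Taking $v=u-Ru$ and using (A.1) gives

$$
(Ku-K_hRu)(x_i)=\mathcal E_i[f]+O\big((h\kappa)^{p+1}\mathcal M(x)\big),\qquad f=\mathsf k\,(e^{-sr}u-\mathcal T_iu).
$$

For $r\le2/\kappa$, apply Taylor's theorem in the variables $(r,\xi)$. For $r>2/\kappa$, estimate the two terms of $f$ separately. Since $|\nabla_\Gamma^jr|\le Cr^{1-j}$ and $|\nabla_\Gamma^j\mathsf k|\le C\kappa r^{-1-j}$, we obtain on each panel $\mathsf P$

$$
|\nabla_\Gamma^jf|\le C\kappa^pr^{p-2-j}\mathcal M(x)+C\,1_{\{r>2/\kappa\}}\,\kappa^{1+j}r^{-1}\inf_{\mathsf P}\mathcal M,\qquad j\le p+1 .
$$

As in (A.3), the first term contributes at most $C(h\kappa)^p\mathcal M(x)$ to $|\mathcal E_i[f]|$. The second term vanishes on the panels within distance $h$ of $x_i$. On the others it contributes at most

$$
C\kappa(h\kappa)^{p+1}\int_\Gamma\frac{\mathcal M(y)\,dS(y)}{h+|x-y|}.
$$

This proves (A.2), so the method has order $p$. ∎
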